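\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A converse to Kantor's construction of planar functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In characteristic two, the known planar functions with non-Desarguesian planes come from a construction of Kantor, which uses a chain of subfields. They are induced by polynomials $X^2L(X)$ with $L$ additive. We determine all planar polynomials of this form over every finite field of characteristic two, with no restriction on the degree: they are exactly Kantor's. Thus planarity alone forces the chain of subfields to exist. In particular, there is no nontrivial example when the degree of the field is a power of two.
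\end{abstract}

\maketitle

\section{Introduction and Results}

Let $K$ be the field with $q=2^n$ elements. Following Zhou~\cite{Zho}, we call a function $f:K\to K$ \emph{planar} if
\[
x\mapsto f(x+y)+f(x)+xy
\]
permutes $K$ for every nonzero $y\in K$. A polynomial is planar if the function it induces is. Like their counterparts in odd characteristic, due to Dembowski and Ostrom~\cite{DO}, these functions produce projective planes and relative difference sets. They also produce $\Z_4$-linear codes with the parameters of the Kerdock codes~\cite{SZ}. Additive polynomials $\sum a_iX^{2^i}$ are planar for trivial reasons, and adding one to a polynomial does not affect planarity.

The classification of planar polynomials has mostly been studied for degrees that are small compared with $q$. M\"uller and Zieve~\cite{MZ} dealt with monomials. The first general result concerns \emph{exceptional} planar polynomials, those that are planar on infinitely many extensions of $K$.

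\begin{atheorem}[Caullery, Schmidt, Zhou~\cite{CSZ}]
The degree of a nonconstant exceptional planar polynomial over $K$ is $1$, $2$, or a multiple of $4$.
\end{atheorem}

This classification was later completed.

\begin{atheorem}[Bartoli, Schmidt~\cite{BS}]
\label{thm:BS}
A planar polynomial over $K$ of degree at most $q^{1/4}$ is the sum of an additive polynomial and a constant.
\end{atheorem}

So all nontrivial examples have large degree, where the point counting estimates behind these theorems give no information. Examples with few terms were found in~\cite{SZ}, \cite{ScZ}, \cite{HLZFG}, and~\cite{Qu}. By far the largest supply comes from the commutative semifields of Kantor~\cite{Kan}, which generalise Knuth's binary semifields~\cite{Knu} and correspond to the symplectic semifields of Kantor and Williams~\cite{KW}. For a divisor $d$ of $n$, let $T_d$ be the trace from $K$ onto the subfield over which $K$ has degree $d$. An \emph{odd chain} is a sequence $1=d_0<d_1<\dots<d_r$ of odd divisors of $n$, each dividing the next. We allow $r=0$.

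\begin{atheorem}[Kantor~\cite{Kan}; in this form Zhou~\cite{Zho}]
\label{thm:Kantor}
Let $d_0,\dots,d_r$ be an odd chain, let $\zeta_0,\dots,\zeta_r\in K$, and put
\begin{equation}
L(x)=\Bigl(\sum_{l=0}^rT_{d_l}(\zeta_lx)\Bigr)^2.   \label{eqn:Kantor}
\end{equation}
Then $x\mapsto x^2L(x)$ is planar on $K$.
\end{atheorem}

As far as we know, every non-Desarguesian plane that has been obtained from a planar function in characteristic two arises from Theorem~\ref{thm:Kantor}. The number of these planes is not bounded by any polynomial in $q$~\cite{Kan}. No family of commutative semifields of that size is known in odd characteristic~\cite[Problem~5.1]{KSZ}.

There are $q^n$ additive maps $L$ on $K$, and very few of them have the shape~\eqref{eqn:Kantor}. We prove that none of the others gives a planar function.

\begin{theorem}
\label{thm:main}
Let $n$ be a positive integer and let $L$ be an additive polynomial over $K=\F_{2^n}$. Then $X^2L(X)$ is planar on $K$ if and only if there are an odd chain $d_0,\dots,d_r$ and elements $\zeta_0,\dots,\zeta_r\in K$ such that~\eqref{eqn:Kantor} holds for all $x\in K$.
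\end{theorem}

In the language of semifields, the theorem says that a multiplication
\begin{equation}
x*y=xy+\bigl(xC(y)+yC(x)\bigr)^2   \label{eqn:product}
\end{equation}
with $C$ additive is free of zero divisors only if it is the field multiplication or one of Kantor's. We record three consequences.

\begin{corollary}
\label{cor:main}
Consider the functions $x\mapsto x^2L(x)$ on $\F_{2^n}$, with $L$ additive, modulo multiples of $x^4$.
\begin{enumerate}[(i)]
\item If $n$ is a power of $2$, then only the zero function is planar.
\item If $n$ is an odd prime, then the planar ones are Knuth's functions $(xT_n(\zeta x))^2$, where $\zeta\in\F_{2^n}$.
\item In general, the number of planar ones is $\sum_{r\ge0}N_r(2^n-1)^r$, where $N_r$ is the number of odd chains $d_0,\dots,d_r$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} falls short of a classification of all planar functions in characteristic two, and we do not know whether each of them is equivalent to one of Kantor's. Nor does it say anything about odd characteristic. The closest earlier results that we know concern polynomials of a similar shape. Berger, Canteaut, Charpin, and Laigle-Chapuy~\cite{BCCL} proved that the almost perfect nonlinear polynomials $XL(X)$ are essentially monomials. Kyureghyan and \"Ozbudak~\cite{KO} studied planar products of two additive polynomials in odd characteristic.

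Our proof uses no estimates for rational points. We express planarity through a determinant in the Galois conjugates of one variable. This is a standard device, used for instance by Qu~\cite{Qu} and by Nagy and Zhou~\cite{NZ}. In our case the determinant is the square of a multilinear polynomial, so every coefficient gives a separate equation. We then show that the first two of these equations turn each of the others into a condition on a principal submatrix of the coefficient matrix. These conditions forbid a certain cyclic pattern. A combinatorial argument shows that a matrix without this pattern has two rows that agree off the corresponding columns, and the Galois symmetry converts such pairs of rows into a chain of subfields.

\section{A forbidden pattern}

In this section we derive the algebraic conditions behind Theorem~\ref{thm:main}. We first fix some notation.

Indices are taken in $\Z_n=\Z/n\Z$, and we write $x_i=x^{2^i}$ for $x\in K$. Every additive map on $K$ is the square of an additive map, so our function is
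\[
f(x)=\bigl(xC(x)\bigr)^2,\qquad C(x)=\sum_{a\in\Z_n}b_ax_a.
\]
The coefficient $b_0$ contributes only the additive term $b_0^2x^4$, and we assume that $b_0=0$. Put $c_{ij}=b_{j-i}^{2^i}$, so that
\begin{equation}
C(x)^{2^i}=\sum_jc_{ij}x_j,\qquad c_{ii}=0,\qquad c_{i+1,j+1}=c_{ij}^2.   \label{eqn:c}
\end{equation}
For $j\ne k$, define
\[
\sigma_j=\sum_ic_{ij},\qquad \sigma_{jk}=\sum_ic_{ij}c_{ik}.
\]

Let $c$ be any matrix whose rows and columns are indexed by the same finite set. A \emph{circuit} of $c$ is a cyclically ordered sequence of distinct indices $v_1,\dots,v_k$, with $k\ge3$, such that the following holds for each $h$: column $v_h$ has one and the same entry in all rows $v_g$ with $g\ne h,h+1$, and a different entry in row $v_{h+1}$.

\begin{proposition}
\label{pro:circuit}
If $f$ is planar, then
\begin{equation}
\sigma_j=0\quad\text{and}\quad\sigma_{jk}=c_{jk}c_{kj}\qquad\text{for all $j$ and all $k\ne j$},   \label{eqn:sigma}
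\end{equation}
and the matrix $(c_{ij})$ has no circuit.
\end{proposition}

The proof rests on three lemmas. For $J\subseteq\Z_n$, let
\[
m_J=\sum_{\phi}\;\prod_{j\in J}c_{\phi(j),j},
\]
where $\phi$ runs through the injective maps from $J$ to $\Z_n\setminus J$. In particular, $m_\emptyset=1$.

\begin{lemma}
\label{lem:det}
The function $f$ is planar if and only if $m_J=0$ for every nonempty $J\subseteq\Z_n$.
\end{lemma}

\begin{proof}
We have $f(x+y)+f(x)+f(y)+xy=x*y$, with $*$ as in~\eqref{eqn:product}. So $f$ is planar if and only if the additive map $x\mapsto x*y$ is onto for each $y\ne0$. Writing $\Tr$ for the absolute trace, this holds if and only if the $\F_2$-bilinear form $\Tr(\eta^2(x*y))$ is nondegenerate for each $\eta\ne0$. By~\eqref{eqn:c}, this form is
\[
\Tr\bigl(\eta^2xy+\eta xC(y)+\eta yC(x)\bigr)=\sum_{i,j}M_{ij}x_iy_j,
\]
where $M_{ii}=\eta_i^2$ and $M_{ij}=\eta_ic_{ij}+\eta_jc_{ji}$ for $i\ne j$.

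The Gram matrix of the form in a basis of $K$ over $\F_2$ is $P^{\mathsf T}MP$, where $P$ is the invertible matrix of conjugates of the basis. Squaring the entries of $P$ permutes its rows, so $\det P=1$. Hence the form is nondegenerate if and only if $\det M=1$.

Put $u=1/\eta$. Multiply row $i$ and column $i$ of $M$ by $u_i$, for each $i$. Since $\prod_iu_i=1$, we obtain $\det M=\det(I+A)$, where $A$ is the alternating matrix with entries
\[
A_{ij}=c_{ij}u_j+c_{ji}u_i.
\]
Now $\det(I+A)$ is the sum of the principal minors of $A$. Those of odd order vanish, and those of even order are squares of Pfaffians. In characteristic two this gives
\[
\det(I+A)=\Bigl(\sum_{E}\prod_{\{i,j\}\in E}A_{ij}\Bigr)^2,
\]
where $E$ runs through all sets of pairwise disjoint two-element subsets of $\Z_n$. To expand a product, we choose from each pair the element $j$ that supplies the factor $u_j$, and we call the other element $\phi(j)$. Therefore
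\[
\det M=\Bigl(\sum_{J}m_J\prod_{j\in J}u_j\Bigr)^2.
\]
It follows that $f$ is planar if and only if the polynomial $\sum_{J\ne\emptyset}m_JU^{e(J)}$ vanishes on $K$, where $e(J)=\sum_{j\in J}2^j$ with $0\le j<n$. The exponents $e(J)$ are distinct and less than $q$, which proves the lemma.
\end{proof}

We now work in the ring $R=K[t_j:j\in\Z_n]/(t_j^2:j\in\Z_n)$. For $g\in R$, let $[t^J]g$ be the coefficient of $\prod_{j\in J}t_j$ in $g$. Every linear form $\ell\in R$ satisfies $\ell^2=0$, and so $(1+\ell)^2=1$.

Let $J\subseteq\Z_n$, and let $c$ be any $J\times J$ matrix over $K$ with zero diagonal. Define
\begin{equation}
\mu(c)=[t^J]\;\prod_{i\in J}\Bigl(1+\sum_{j\in J}c_{ij}t_j\Bigr)\prod_{\{j,k\}\subseteq J}\bigl(1+c_{jk}c_{kj}t_jt_k\bigr),   \label{eqn:mu}
\end{equation}
where the second product is over two-element subsets.

The sum $m_J$ involves only rows outside $J$. The next lemma expresses it through the rows inside $J$.

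\begin{lemma}
\label{lem:local}
Suppose that $m_J=0$ whenever $|J|\in\{1,2\}$. Then~\eqref{eqn:sigma} holds, and $m_J=\mu\bigl((c_{ij})_{i,j\in J}\bigr)$ for every $J\subseteq\Z_n$.
\end{lemma}

\begin{proof}
Since the diagonal entries are zero, we have
\[
m_{\{j\}}=\sigma_j,\qquad m_{\{j,k\}}=(\sigma_j+c_{kj})(\sigma_k+c_{jk})+\sigma_{jk}.
\]
This gives~\eqref{eqn:sigma}.

Put $\ell_i=\sum_jc_{ij}t_j$. If $a^2=b^2=0$, then $1+a+b=(1+a)(1+b)(1+ab)$. Splitting off the terms of $\ell_i$ one at a time, we find that
\[
1+\ell_i=\prod_j(1+c_{ij}t_j)\prod_{\{j,k\}}(1+c_{ij}c_{ik}t_jt_k).
\]
Multiply over all $i$ and use~\eqref{eqn:sigma} to get
\[
\prod_{i\in\Z_n}(1+\ell_i)=\prod_j(1+\sigma_jt_j)\prod_{\{j,k\}}(1+\sigma_{jk}t_jt_k)=\prod_{\{j,k\}}(1+c_{jk}c_{kj}t_jt_k).
\]
By the definition of $m_J$, and because $(1+\ell_i)^2=1$, we have
\[
m_J=[t^J]\prod_{i\notin J}(1+\ell_i)=[t^J]\prod_{i\in J}(1+\ell_i)\prod_{\{j,k\}}(1+c_{jk}c_{kj}t_jt_k).
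\]
Setting $t_j=0$ for $j\notin J$ does not change this coefficient and gives~\eqref{eqn:mu}.
\end{proof}

\begin{lemma}
\label{lem:shift}
The function $\mu$ is linear in each column. It does not change when a constant is added to all off-diagonal entries of one column.
\end{lemma}

\begin{proof}
In~\eqref{eqn:mu}, each occurrence of $t_j$ comes with exactly one entry of column $j$, since $c_{jk}c_{kj}t_jt_k=(c_{kj}t_j)(c_{jk}t_k)$. This proves linearity. It remains to show that $\mu(c)=0$ if $c_{iv}=1$ for some fixed $v$ and all $i\ne v$.

Put $J'=J\setminus\{v\}$, let $\ell'_i=\sum_{j\in J'}c_{ij}t_j$ for $i\in J$, and define
\[
Q=\prod_{i\in J}(1+\ell'_i)\prod_{\{j,k\}\subseteq J'}(1+c_{jk}c_{kj}t_jt_k).
\]
The factors of~\eqref{eqn:mu} that involve $t_v$ are
\[
1+\ell'_i+t_v=(1+\ell'_i)\bigl(1+t_v(1+\ell'_i)\bigr)\quad\text{for $i\in J'$}
\]
and $\prod_{k\in J'}(1+c_{vk}t_vt_k)=1+t_v\ell'_v$. Hence
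\[
\mu(c)=[t^{J'}]\;Q\cdot\Bigl(|J'|+\sum_{i\in J}\ell'_i\Bigr).
\]
Let $D$ be the derivation of $R$ that multiplies each monomial by its degree. Then $D(t_jt_k)=0$ and $D(1+\ell'_i)=\ell'_i=\ell'_i(1+\ell'_i)$. So $DQ=Q\sum_{i\in J}\ell'_i$, and
\[
\mu(c)=[t^{J'}]\bigl(|J'|\,Q+DQ\bigr)=2|J'|\cdot[t^{J'}]Q=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:circuit}]
By Lemmas~\ref{lem:det} and~\ref{lem:local}, the equations~\eqref{eqn:sigma} hold and $\mu$ vanishes on every nonempty principal submatrix of $(c_{ij})$.

Suppose that $v_1,\dots,v_k$ is a circuit, and consider the principal submatrix on $J=\{v_1,\dots,v_k\}$. By adding a constant to the off-diagonal entries of each column, and then scaling each column by a nonzero constant, we can turn it into the matrix $c'$ with ones in the positions $(v_{h+1},v_h)$ and zeros elsewhere. Lemma~\ref{lem:shift} gives $\mu(c')=0$. On the other hand, $c'_{ij}c'_{ji}=0$ for all $i,j$, because $k\ge3$. So $\mu(c')=[t^J]\prod_{j\in J}(1+t_j)=1$, a contradiction.
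\end{proof}

\section{Matrices without circuits}

In this section $c$ is an arbitrary matrix with rows and columns indexed by a finite set $S$. For distinct $a,b,v\in S$, we say that $v$ \emph{separates} $\{a,b\}$ if $c_{av}\ne c_{bv}$. Two distinct indices are \emph{twins} if no third index separates them.

The following result is an analogue, for matrices that need not be symmetric, of the fact that a graph with at least two vertices and no induced path on four vertices has twins~\cite{CLS}.

\begin{proposition}
\label{pro:twins}
If $|S|\ge2$ and $c$ has no circuit, then $c$ has twins.
\end{proposition}

We need a lemma on directed chords of a circle. The \emph{left arc} of a directed chord is the open arc that runs clockwise from its tail to its head. The other open arc is its \emph{right arc}.

\begin{lemma}
\label{lem:chords}
Consider $N$ directed chords of a circle whose $2N$ endpoints are distinct, with tails and heads alternating along the circle. Suppose that two of the chords cross. Then, possibly after reflecting the circle, there is a cyclically ordered sequence of $k\ge3$ of the chords, with tails $v_1,\dots,v_k$, such that the left arc of the $h$-th chord contains $v_{h+1}$ and no other $v_g$.
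\end{lemma}

\begin{proof}
For a point $P$ of the closed disc, let $\lambda(P)$ and $\rho(P)$ be the numbers of chords that have $P$ strictly on their left and strictly on their right. As $P$ moves clockwise along the circle, $\lambda$ goes up by one at each tail and down by one at each head. So away from the endpoints it takes two values, say $\omega$ and $\omega+1$, and at the endpoints it equals $\omega$. Therefore
\[
\lambda(P)\ge\omega\quad\text{and}\quad\rho(P)\ge N-1-\omega
\]
for every $P$ on the circle.

Let $O$ be a point where two chords cross. Then $\lambda(O)+\rho(O)\le N-2$, so one of the two inequalities fails at $O$. After a reflection, we may assume that $\lambda(O)<\lambda(P)$ for every $P$ on the circle. Let $\mathcal C$ be the set of chords that do not have $O$ strictly on their left. Then the left arcs of the chords in $\mathcal C$ cover the circle. No two of them do so. Otherwise the closures of the two right arcs would be disjoint, and so would their convex hulls, which both contain $O$.

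Choose a minimal subcover $I_1,\dots,I_k$, so that $k\ge3$. Number it so that the tails $v_1,\dots,v_k$ are in clockwise order. By minimality, no arc contains another. Hence an arc that starts inside another one extends beyond its end.

The point $v_{h+1}$ lies in some $I_g$. If $g\ne h$, then $I_g$ also contains $v_h$, so $I_h$ extends beyond the end of $I_g$. In either case $v_{h+1}\in I_h$. If $I_h$ contained a further tail $v_g$, then it would contain $v_{h+2}$. Since $I_{h+2}$ extends beyond the end of $I_{h+1}$, we would have $I_{h+1}\subseteq I_h\cup I_{h+2}$, contrary to minimality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:twins}]
We use induction on $|S|$, the case $|S|=2$ being trivial. Let $|S|\ge3$ and suppose that $c$ has no twins. For each $v\in S$, the principal submatrix on $S\setminus\{v\}$ has a pair of twins $e_v$. Then $v$ is the one and only index that separates $e_v$. In particular the pairs $e_v$ are distinct. They are the edges of a graph with $|S|$ vertices and $|S|$ edges, which therefore contains a cycle $Z$.

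Let $e_v$ be an edge of $Z$. If $v$ were not on $Z$, then column $v$ would be constant along the path formed by the other edges of $Z$, and $v$ would not separate $e_v$. So $v$ lies on $Z$. Since $Z$ has as many vertices as edges, $v\mapsto e_v$ is a bijection from the vertices of $Z$ to its edges.

Draw $Z$ as a circle. For each vertex $v$ of $Z$, draw the directed chord from $v$ to the midpoint of the arc that represents $e_v$. Tails and heads alternate. Since $v\notin e_v$, deleting $v$ and the edge $e_v$ from $Z$ leaves two nonempty paths, one on each side of the chord. Column $v$ is constant on each of these paths, and the two constants differ.

Two of the chords cross. Indeed, choose a chord and a side of it that contains as few vertices of $Z$ as possible. That side contains a vertex. If the chord starting there did not cross the chosen chord, it would cut off fewer vertices.

So Lemma~\ref{lem:chords} applies. For the resulting vertices $v_1,\dots,v_k$, the chord at $v_h$ has $v_{h+1}$ on one side and all $v_g$ with $g\ne h,h+1$ on the other. Thus $v_1,\dots,v_k$ is a circuit, a contradiction.
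\end{proof}

\section{The chain of subfields}

In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. We return to the notation of Section~2 and put $\gamma_a=c_{a0}$. By~\eqref{eqn:c}, we have $\gamma_0=0$ and
\begin{equation}
c_{ij}=\gamma_{i-j}^{2^j},\qquad C(x)=\sum_{a\in\Z_n}(\gamma_{-a}x)^{2^a}.   \label{eqn:gamma}
\end{equation}

\begin{lemma}
\label{lem:chain}
Suppose that $(c_{ij})$ has no circuit. Then there is a chain of subgroups $\{0\}=H_0<H_1<\dots<H_s=\Z_n$ such that $\gamma$ is constant on $H_l\setminus H_{l-1}$ for each $l\ge1$.
\end{lemma}

\begin{proof}
We construct the subgroups one after another, with the additional property that $\gamma$ is constant on each coset of $H_l$ other than $H_l$. This holds for $H_0$.

Suppose that $H=H_l$ has been constructed and that $H\ne\Z_n$. Apply Proposition~\ref{pro:twins} to the principal submatrix indexed by a set of coset representatives of $H$. We obtain two representatives $a$ and $a+b$, with $b\notin H$, such that $\gamma_{a-v}=\gamma_{a+b-v}$ for every other representative $v$. Since $\gamma$ is constant on the nontrivial cosets of $H$, this means that
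\[
\gamma_z=\gamma_{z+b}\qquad\text{whenever $z\notin H$ and $z+b\notin H$}.
\]
Let $H_{l+1}$ be generated by $H$ and $b$. Then $\gamma$ is constant on each nontrivial coset of $H_{l+1}$. It also takes a single value on the cosets $H+b,H+2b,\dots,H-b$, whose union is $H_{l+1}\setminus H$.
\end{proof}

Let $g_l$ be the value of $\gamma$ on $H_l\setminus H_{l-1}$.

\begin{lemma}
\label{lem:odd}
In the situation of Lemma~\ref{lem:chain}, suppose that~\eqref{eqn:sigma} holds. Then $g_l=0$ whenever $|H_l|$ is even.
\end{lemma}

\begin{proof}
Put $n_l=|H_l\setminus H_{l-1}|$. This number is odd only if $|H_l|$ is even and $|H_{l-1}|$ is odd, which happens for at most one $l$. Since $\sum_ln_lg_l=\sigma_0=0$, we have $n_lg_l=0$ for every $l$. In particular, $\gamma$ sums to zero over each subgroup in the chain.

Fix $l\ge1$, let $b\in H_l\setminus H_{l-1}$, and put $\tau=2^b$. By~\eqref{eqn:gamma}, the equation $\sigma_{0b}=c_{0b}c_{b0}$ reads
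\[
\sum_{a\in\Z_n}\gamma_a\gamma_{a-b}^{\tau}=g_l^{1+\tau}.
\]
For $h>l$, the elements $a\in H_h\setminus H_{h-1}$ contribute $n_hg_h^{1+\tau}=0$ to the sum. The cosets $H_{l-1}$ and $b+H_{l-1}$ also contribute zero, since on each of them one factor is constant and the other sums to zero. Each of the remaining $|H_l|-2|H_{l-1}|$ elements contributes $g_l^{1+\tau}$. Hence $|H_l|\,g_l^{1+\tau}=g_l^{1+\tau}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f$ is planar. By Proposition~\ref{pro:circuit}, Lemmas~\ref{lem:chain} and~\ref{lem:odd} apply. Let $H_r$ be the largest subgroup of odd order in the chain, and put $d_l=|H_l|$ for $l\le r$. Then $d_0,\dots,d_r$ is an odd chain, and $g_l=0$ for $l>r$. Set $g_{s+1}=0$ and $\zeta_l=g_l+g_{l+1}$ for $1\le l\le r$. For $a\ne0$, the value $\gamma_a$ is then the sum of those $\zeta_l$ with $1\le l\le r$ and $a\in H_l$. Since $T_{d_l}(x)=\sum_{a\in H_l}x^{2^a}$, it follows from~\eqref{eqn:gamma} that $C(x)$ differs from $\sum_{l=1}^rT_{d_l}(\zeta_lx)$ by a scalar multiple of $x$. That multiple, together with the term $b_0x$ removed in Section~2, defines $\zeta_0$. This proves~\eqref{eqn:Kantor}.

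The converse is Theorem~\ref{thm:Kantor}. For completeness we include its proof, which follows Kantor and Williams~\cite{KW}. Write $S_l=T_{d_l}$ and let $C(x)=\sum_{l=1}^rS_l(\zeta_lx)$. Suppose that $\eta\ne0$ and that $\Tr(\eta^2(x*y))=0$ for all $y$. We must show that $x=0$. Since $\Tr(aS_l(b))=\Tr(S_l(a)b)$, we have
\[
\eta^2x+\sum_{l=1}^r\bigl(\eta S_l(\zeta_lx)+\zeta_lS_l(\eta x)\bigr)=0.
\]
Multiply by $x$, and put $w=\eta x$ and $z_l=\zeta_lx$, to get
\[
w^2=\sum_{l=1}^r\bigl(wS_l(z_l)+z_lS_l(w)\bigr).
\]
We show that $S_h(w)=0$ for $h=r,r-1,\dots,0$ in turn. The map $S_h$ annihilates the summands with $l\le h$, and $S_l(w)=0$ for $l>h$ by induction. So
\[
S_h(w)^2=S_h(w)\sum_{l>h}S_l(z_l).
\]
For $h=r$ this gives $S_r(w)=0$. For $h<r$ it shows that $S_h(w)$ lies in the image of $S_{h+1}$. Since $d_{h+1}/d_h$ is odd, $S_h(w)=S_{h+1}(w)=0$. Finally $w=S_0(w)=0$, and so $x=0$.
\end{proof}

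\begin{proof}[Proof of Corollary~\ref{cor:main}]
Parts (i) and (ii) are immediate from Theorem~\ref{thm:main}. For (iii), we may omit from the chain every $d_l$ with $l\ge1$ and $\zeta_l=0$. We have to check that $\gamma$ then determines the chain and $\zeta_1,\dots,\zeta_r$. If $r\ge1$, then $\gamma$ vanishes outside $H_r$ and equals $\zeta_r\ne0$ at every generator of $H_r$. So $H_r$ is the subgroup generated by the support of $\gamma$, and $\zeta_r$ is determined too. Subtracting $\zeta_r$ on $H_r\setminus\{0\}$ and using induction completes the proof.
\end{proof}

\end{document}
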